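\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}

\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Mutation classes of cluster tilting torsion pairs]{Mutation classes of cluster tilting torsion pairs in type $A_\infty$ and their geometric description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two cluster tilting torsion pairs in the cluster category of type $A_\infty$ are mutation equivalent. This happens exactly when the corresponding triangulations define bi-Lipschitz equivalent graph metrics, or equivalently, when the indices of each with respect to the other are bounded. In type $A_\infty$, and uniformly in all types $A_n$, the number of mutations needed is comparable to the logarithm of the bi-Lipschitz constant. It follows that the mutation classes in type $A_\infty$ cannot be classified by countable structures.
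\end{abstract}

\maketitle

\section*{Introduction}

Mutation of cluster tilting objects goes back to Buan, Marsh, Reineke, Reiten and Todorov \cite{BMRRT}. Iyama and Yoshino \cite{IY} extended it to mutation with respect to an arbitrary functorially finite rigid subcategory, which may replace infinitely many indecomposable objects in one step. Zhou and Zhu \cite{ZZ} showed that this operation acts on torsion pairs and used it to define mutation equivalence. They also realized it, in the cluster categories of types $A_n$ and $A_\infty$, as a simultaneous rotation of the cells of a polygon. They did not describe the equivalence classes.

In type $A_n$ all cluster tilting objects are already related by flips. In type $A_\infty$, whose cluster tilting subcategories correspond to triangulations of the infinity-gon \cite{HJ}, the answer depends on which operations are allowed. Finitely many flips leave uncountably many classes, even at the level of quivers \cite{GG}. Infinite sequences of flips were studied by Baur and Gratz \cite{BG} and by \c{C}anak\c{c}{\i} and Felikson \cite{CF}. In the sense of \cite{BG}, all locally finite triangulations are equivalent and the position of a fountain is an invariant. The work closest to ours is that of Fossas and Parlier \cite{FP}, see also \cite{PS}. They proved that two triangulations of an infinite type surface are related by finitely many simultaneous flips if and only if each arc of one crosses a bounded number of arcs of the other.

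None of these results describes the mutation of \cite{IY,ZZ}, since one such mutation can move a fountain and can produce arcs with infinitely many crossings. In this paper we show that the relevant invariant is a metric. A triangulation $T$, together with the edges of the polygon, is a connected graph, and we write $d_T$ for its graph metric.

\begin{thm*}
Let $\T,\T'$ be cluster tilting subcategories of the cluster category of type $A_\infty$, and let $T,T'$ be the corresponding triangulations. The following are equivalent.
\begin{enumerate}
\item The torsion pairs $(\T,\T[1])$ and $(\T',\T'[1])$ are mutation equivalent.
\item The metrics $d_T$ and $d_{T'}$ on $\Z$ are bi-Lipschitz equivalent.
\item The minimal $\T$-presentations of the indecomposable objects of $\T'$ have a bounded number of summands, and the same holds with $\T$ and $\T'$ interchanged.
\end{enumerate}
Moreover, in type $A_\infty$ and in every type $A_n$, the least number of mutations leading from $\T$ to $\T'$ lies between $\log_3L$ and $3000\log_2L$, where $L$ is the bi-Lipschitz constant.
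\end{thm*}

We have not tried to optimize the constant. As a consequence of the theorem, mutation equivalence in type $A_\infty$ is as complicated as a $K_\sigma$ equivalence relation can be.

The proof borrows two standard ideas: repeated halving of the depth of a tree, and cutting a tree-like space along spheres, as in the proof that trees have asymptotic dimension one. The passage through a triangulation containing a sparse family of arcs is in the spirit of \cite{FP}.

Two larger problems are not solved here. We do not decide whether all cluster tilting objects of an arbitrary Hom-finite $2$-Calabi-Yau category are mutation equivalent in the above sense, a question related to the additive reachability conjecture \cite{BFL}. We also do not classify the torsion pairs of type $A_\infty$ which are not cluster tilting.

The paper has five sections. Section~1 recalls the geometric realization of mutation. Section~2 introduces the metric of a triangulation and compares it with the index. In Section~3 we mutate a triangulation of finite radius to a fan. The theorem is proved in Section~4, and its consequences are given in Section~5.

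\section{Cluster tilting torsion pairs and triangulations}

A \emph{polygon} $P$ is either $P_m$, with vertex set $\Z/m\Z$ for some $m\geq3$, or $P_\infty$, with vertex set $\Z$. In both cases the vertices are cyclically ordered. For distinct vertices $u,v$, we denote by $(u,v)$ the set of vertices $w\neq u,v$ such that $u,w,v$ are in cyclic order. The intervals $[u,v]$ and $(u,v]$ have the obvious meaning. The pairs $\{i,i+1\}$ are the \emph{edges} of $P$, and the other pairs of distinct vertices are its \emph{diagonals}. A diagonal \emph{crosses} $\{u,v\}$ if it has one endpoint in $(u,v)$ and the other in $(v,u)$.

A set of diagonals is \emph{locally finite} if each vertex lies on finitely many of them. A vertex $x$ of $P_\infty$ is a \emph{fountain} of the set if it contains infinitely many $\{x,w\}$ with $w<x$ and infinitely many with $w>x$. We call a set of pairwise non-crossing diagonals \emph{admissible} if it is locally finite or has a fountain. A \emph{triangulation} is a maximal non-crossing set which is admissible. It has at most one fountain. The \emph{fan} at $x$ is the triangulation consisting of all diagonals containing $x$.

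An admissible set $D$ divides $P$ into polygons, the \emph{$D$-cells}, which we identify with their vertex sets. All cells are finite, except that a locally finite $D$ may have one cell which is a copy of $P_\infty$. A triangulation $T\supset D$ restricts to a triangulation $T|_Q$ of each cell $Q$. The \emph{forward $D$-rotation} of $T$ keeps $D$ and replaces each diagonal $\{i,j\}$ of each $T|_Q$ by $\{i^-,j^-\}$, where $i^-$ is the predecessor of $i$ in $Q$. The \emph{backward $D$-rotation} uses successors, and is its inverse.

Let $\C$ be the cluster category of type $A_{m-3}$ if $P=P_m$, and of type $A_\infty$ if $P=P_\infty$. A cluster tilting subcategory $\T$ of $\C$ gives the torsion pair $(\T,\T[1])$. For a functorially finite subcategory $\D\subset\T$, the \emph{forward $\D$-mutation} of $\T$ consists of $\D$ and the cones of the minimal left $\D$-approximations of the objects of $\T$. The \emph{backward $\D$-mutation} is defined dually. Two torsion pairs are \emph{mutation equivalent} if they are related by finitely many mutations. Every torsion pair equivalent to a cluster tilting one is cluster tilting \cite[Section~3]{ZZ}.

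\begin{prop}[\cite{CCS,HJ,Ng} and {\cite[Section~4]{ZZ}}]\label{prop:model}
The indecomposable objects $X_{i,j}$ of $\C$ are indexed by the diagonals of $P$, and the following hold.
\begin{enumerate}
\item $X_{i,j}[1]=X_{i-1,j-1}$. The space $\Hom(X_\alpha,X_\beta[1])$ is one-dimensional if $\alpha$ crosses $\beta$, and is zero otherwise.
\item For distinct vertices $i,k,j,l$ in cyclic order, there is a triangle
\[X_{i,j}\to X_{i,l}\oplus X_{k,j}\to X_{k,l}\to X_{i,j}[1],\]
in which an edge stands for the zero object.
\item Cluster tilting subcategories correspond to triangulations $T$, and their functorially finite subcategories correspond to admissible subsets $D\subset T$. Forward and backward mutation correspond to forward and backward $D$-rotation.
\end{enumerate}
\end{prop}

\begin{defn}
For triangulations $T,T'$ of $P$, let $\delta(T,T')$ be the least number of rotations leading from $T$ to $T'$, or $\infty$ if there is no such sequence.
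\end{defn}

We will often rotate in infinitely many cells at once, and the following terminology keeps track of admissibility. A $D$-rotation is \emph{finite} if all $D$-cells are finite. A \emph{round} is a finite backward rotation followed by a finite forward rotation. Either of them may be trivial, as one may take $D=T$. The inverse of a round is again a round.

\begin{lem}\label{lem:glue}
Let $T,T'$ be triangulations containing an admissible set $D$. If $T|_Q$ can be changed into $T'|_Q$ in at most $s$ rounds for every $D$-cell $Q$, then $T$ can be changed into $T'$ in $s$ rounds.
\end{lem}

\begin{proof}
After adding trivial rounds, we may assume that exactly $s$ rounds are used in each cell. At a given step, all cells are then rotated in the same direction, with respect to admissible sets $E_Q$ whose cells are finite. Put $E=D\cup\bigcup_QE_Q$. If $D$ or some $E_Q$ has a fountain, then so does $E$. Otherwise each vertex lies in finitely many $D$-cells, and $E$ is locally finite. Hence $E$ is admissible, its cells are finite, and the $E$-rotation performs the given step in all $D$-cells.
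\end{proof}

\section{The metric of a triangulation}

For a triangulation $T$, let $\overline T$ be the graph on the vertices of $P$ formed by $T$ and the edges of $P$, and let $d_T$ be its graph metric.

\begin{lem}\label{lem:sep}
If $\{u,v\}\in T$, then every path in $\overline T$ from $(u,v)$ to $(v,u)$ contains $u$ or $v$. If $D\subset T$ is admissible and $Q$ is a $D$-cell, then $d_{T|_Q}$ is the restriction of $d_T$.
\end{lem}

\begin{proof}
The first assertion holds because no diagonal of $T$ crosses $\{u,v\}$. It implies that a path which leaves $Q$ and returns does so through the endpoints of a single edge of $Q$. Such an excursion can be shortened using that edge.
\end{proof}

\begin{defn}
The \emph{distortion} $L(T,T')\in[1,\infty]$ is the least $L$ such that $d_T\leq L\,d_{T'}$ and $d_{T'}\leq L\,d_T$.
\end{defn}

It is enough to check the first inequality on the diagonals of $T'$, and the second on those of $T$. Thus $L(T,T')\geq2$ whenever $T\neq T'$. Also $L(T,T'')\leq L(T,T')L(T',T'')$.

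\begin{lem}\label{lem:lower}
We have $L(T,T')\leq3^{\delta(T,T')}$.
\end{lem}

\begin{proof}
Suppose that $T'$ is the forward $D$-rotation of $T$, and that $\{i,j\}$ is replaced by $\{i^-,j^-\}$. The pairs $\{i,i^-\}$ and $\{j,j^-\}$ are edges of a $D$-cell, so they belong to both $\overline T$ and $\overline{T'}$. Hence $d_T(i^-,j^-)\leq3$ and $d_{T'}(i,j)\leq3$. This gives $L(T,T')\leq3$, and the lemma follows by induction.
\end{proof}

We next give the categorical meaning of $d_T$. Let $\T$ be the cluster tilting subcategory corresponding to $T$. Every object $X$ has a \emph{minimal $\T$-presentation}
\begin{equation}\label{eq:pres}
U_1\to U_0\to X\to U_1[1],\qquad U_0,U_1\in\T,
\end{equation}
in which $U_1\to U_0$ is a radical morphism. Here $U_0\to X$ is a minimal right $\T$-approximation and $X\to U_1[1]$ is a minimal left $\T[1]$-approximation. Let $\|X\|_T$ be the number of indecomposable summands of $U_0\oplus U_1$, counted with multiplicity. For rigid $X$ this is the $\ell^1$-norm of the index $[U_0]-[U_1]$, see \cite{DK}. The index is computed by zig-zag paths in \cite{JY}. We only need the following estimate, which we prove directly.

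\begin{prop}\label{prop:index}
For every diagonal $\{u,v\}$, we have
\[d_T(u,v)-2\leq\|X_{u,v}\|_T\leq2\,d_T(u,v).\]
\end{prop}

\begin{proof}
Write $\gamma=\{u,v\}$, $\gamma^+=\{u+1,v+1\}$ and $X=X_\gamma$. By Proposition~\ref{prop:model}(1), $\Hom(X_\alpha,X_\gamma)\neq0$ if and only if $\alpha$ crosses $\gamma^+$. In particular, two non-crossing diagonals with a non-zero morphism between them have a common endpoint.

Since $X$ is indecomposable and $U_1\to U_0$ is radical, it follows that the diagonals occurring in $U_0\oplus U_1$ form a connected subgraph $\Gamma$ of $\overline T$. Moreover, $\Hom(X_{u,u+2},X_\beta)\neq0$ if and only if $u\in\beta$. Applying $\Hom(X_{u,u+2},-)$ to \eqref{eq:pres}, we see that $\Gamma$ contains $u$ or $u+1$. Likewise it contains $v$ or $v+1$. This proves the first inequality.

For the second, note that all summands of $U_0$ cross $\gamma^+$ and have multiplicity one. We claim that they are pairwise disjoint. Suppose that $\{w,a\}$ and $\{w,b\}$ both occur, with $w,a,b$ in cyclic order. Proposition~\ref{prop:model}(2) gives a triangle
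\begin{equation}\label{eq:fan}
X_{w,a}\to X_{w,b}\to X_{a-1,b}\to X_{w,a}[1].
\end{equation}
The interval $[a,b]$ lies strictly on one side of $\gamma^+$, so $\{a,b+1\}$ does not cross $\gamma^+$. Thus $\Hom(X_{a-1,b}[-1],X)=0$, and every morphism $X_{w,a}\to X$ factors through $X_{w,b}$. This contradicts minimality, and the claim follows.

Similarly, all summands of $U_1$ cross $\gamma$ and have multiplicity one. If $\{w,a\}$ and $\{w,b\}$ both occurred, then $\{a-1,b\}$ would not cross $\gamma$. By \eqref{eq:fan}, every morphism $X\to X_{w,b}[1]$ would then factor through $X_{w,a}[1]$, again contradicting minimality.

By Lemma~\ref{lem:sep}, a diagonal of $T$ crossing $\{p,q\}$ contains an inner vertex of any shortest path from $p$ to $q$. Therefore
\[\|X\|_T\leq\bigl(d_T(u+1,v+1)-1\bigr)+\bigl(d_T(u,v)-1\bigr)\leq2\,d_T(u,v).\qedhere\]
\end{proof}

\section{Mutation to a fan}

In this section, we fix a triangulation $T$ of $P$ and a \emph{base point} $x$. By this we mean the fountain of $T$ if there is one, and an arbitrary vertex otherwise. Put
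\[h(w)=d_T(x,w),\qquad S_r=\{w\mid h(w)\leq r\}\quad(r\geq1).\]
The supremum of $h$ is the \emph{radius} of $T$ at $x$. An \emph{$r$-gap} is a non-empty interval $(u,v)$ which is disjoint from $S_r$ and has $u,v\in S_r$.

\begin{lem}\label{lem:gap}
Let $r\geq1$.
\begin{enumerate}
\item Each vertex outside $S_r$ lies in exactly one $r$-gap.
\item If $(u,v)$ is an $r$-gap, then $\{u,v\}\in T$ and $h(u)=h(v)=r$. Each $w\in(u,v)$ is at distance $h(w)-r$ from the set $\{u,v\}$.
\item A connected subgraph of $\overline T$ which is disjoint from $S_r$ lies in one $r$-gap.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $S_r$ is finite if $T$ is locally finite, and it is unbounded in both directions if $x$ is a fountain.

(2) Both $u$ and $v$ have a neighbour outside $S_r$, so $h(u)=h(v)=r$. Hence $x\in(v,u)$, and $\{u,v\}$ is a diagonal. If it is not in $T$, then it is crossed by some $\{w,z\}\in T$ with $w\in(u,v)$. As $h(w)>r$, we have $x\neq w,z$, so $\{w,z\}$ separates $x$ from one of $u,v$. By Lemma~\ref{lem:sep}, one of $h(w),h(z)$ is at most $r-1$. Then $h(w)\leq r$, a contradiction.

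The last assertion of (2), and (3), now follow from Lemma~\ref{lem:sep}.
\end{proof}

Let $A_r\subset T$ be the set of diagonals $\{u,v\}$ such that $(u,v)$ is an $r$-gap. Each vertex lies on at most two members of $\bigcup_rA_r$. Thus, for an infinite sequence $1\leq r_1<r_2<\cdots$, the set $\bigcup_jA_{r_j}$ is admissible. Its cells are $S_{r_1}$ and the polygons
\begin{equation}\label{eq:cell}
Q=[u,v]\cap S_{r_{j+1}},\qquad (u,v)\text{ an $r_j$-gap}.
\end{equation}
The cells \eqref{eq:cell} are finite: either $S_{r_{j+1}}$ is finite, or $x$ is a fountain and all gaps are finite. By Lemma~\ref{lem:gap}(2), every vertex of such a cell is within distance $r_{j+1}-r_j+1$ of $u$.

For the next two results, we assume that $P$ is finite or that $x$ is a fountain.

\begin{lem}\label{lem:small}
If $T$ has radius at most $2$ at $x$, then it can be changed into the fan at $x$ in one round. If the radius is at most $3$, then two rounds suffice.
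\end{lem}

\begin{proof}
Suppose first that the radius is at most $2$. Let $(u,v)$ be a $1$-gap. It is finite, and $u,v$ are both adjacent to $x$. Let $c\in(u,v)$ be the third vertex of the triangle of $T$ on $\{u,v\}$ inside $[u,v]$. Each vertex of the gap is adjacent to $u$ or to $v$. Since diagonals do not cross, the vertices of $(u,c)$ are adjacent to $u$, and those of $(c,v)$ are adjacent to $v$.

It follows that $T$ restricts to the fan at $v$ on the polygon $\{u\}\cup[c,v]$. The successor of $v$ in this polygon is $u$, so a backward rotation produces the fan at $u$. Now $u$ is adjacent to all of $(u,v]$, and the polygon $\{x\}\cup[u,v]$ carries the fan at $u$. The predecessor of $u$ in this polygon is $x$, so a forward rotation produces the fan at $x$.

We perform each of the two rotations for all $1$-gaps simultaneously, keeping all other diagonals. The diagonals at $x$ are kept in both steps, so both are finite rotations with respect to admissible sets. After this round, every vertex other than $x$ is adjacent to $x$.

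If the radius is at most $3$, apply the first case to the cell $S_2$ of $A_2$, and leave the other cells unchanged. By Lemma~\ref{lem:glue} this is one round, and the resulting triangulation has radius at most $2$.
\end{proof}

\begin{prop}\label{prop:fan}
If $T$ has radius at most $2^s+1$ at $x$, then it can be changed into the fan at $x$ in $2s+1$ rounds.
\end{prop}

\begin{proof}
The case $s=0$ is Lemma~\ref{lem:small}. Let $s\geq1$, and cut $P$ along $A_1\cup A_3\cup A_5\cup\cdots$. Each cell \eqref{eq:cell} is finite and has radius at most $3$ at its vertex $u$. By Lemmas~\ref{lem:small} and~\ref{lem:glue}, two rounds change all these cells into the fans at their vertices $u$, and leave $S_1$ unchanged.

In the new triangulation, each vertex of $S_{2j+1}\setminus S_{2j-1}$ is adjacent to a vertex of $S_{2j-1}$. Here the sets $S_r$ still refer to $T$. By induction on $j$, the vertices of $S_{2j+1}$ are now within distance $j+1$ of $x$. So the new radius is at most $2^{s-1}+1$, and we conclude by induction on $s$.
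\end{proof}

\begin{cor}\label{cor:cells}
Let $T,T'$ be triangulations containing an admissible set $D$, and let $\rho\geq1$. Suppose that each $D$-cell $Q$ has a vertex $x_Q$ which is within distance $\rho$ of all vertices of $Q$, for both $d_T$ and $d_{T'}$. If $Q$ is infinite, suppose also that $x_Q$ is a fountain of both $T|_Q$ and $T'|_Q$. Then
\[\delta(T,T')\leq8\lceil\log_2\rho\rceil+4.\]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:sep} and Proposition~\ref{prop:fan}, each of $T|_Q$ and $T'|_Q$ can be changed into the fan at $x_Q$ in $2\lceil\log_2\rho\rceil+1$ rounds. Reverse the second sequence and apply Lemma~\ref{lem:glue}.
\end{proof}

\section{Mutation classes}

In this section, we bound $\delta$ in terms of the distortion. The main step is to find a third triangulation which shares many diagonals with each of the two given ones.

\begin{prop}\label{prop:main}
Let $T\neq T'$ be triangulations of $P$ with $L=L(T,T')<\infty$. Suppose that both are locally finite, or that they have the same fountain. Then
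\[\delta(T,T')\leq152\log_2L.\]
\end{prop}

\begin{proof}
Choose a base point $x$ of $T$, and use the notation of Section~3 for $T$. Put $M=3L$ and
\[A=\bigcup_{j\geq1}A_{jM},\qquad D=\{\beta\in T'\mid\beta\text{ crosses no member of }A\}.\]
For each $\beta\in T'$, fix a path $\pi_\beta$ in $\overline T$ of length at most $L$ joining the endpoints of $\beta$.

\smallskip
\emph{Step 1: $D$ is admissible.} If $\beta\in T'$ crosses a member of $A_{jM}$, then $\pi_\beta$ contains one of its endpoints, by Lemma~\ref{lem:sep}. Hence
\begin{equation}\label{eq:slab}
jM-L\leq h(w)\leq jM+L\qquad\text{for every vertex $w$ of }\pi_\beta.
\end{equation}
In particular $x\notin\beta$. So $D$ contains all diagonals of $T'$ at $x$. It is therefore locally finite in the first case, and has the fountain $x$ in the second.

\smallskip
\emph{Step 2: each $D$-cell $Q$ is finite and has $d_T$-diameter at most $8L$.} This is clear if $Q$ is a triangle. Otherwise, the diagonals of $T'|_Q$ form a connected graph, because any two of them are linked by a chain of triangles in $Q$. Each of these diagonals crosses a member of $A$, and so satisfies \eqref{eq:slab} for some $j$. As $M>2L$, two diagonals with a common endpoint have the same $j$. Thus $j$ depends only on $Q$.

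The union of the paths $\pi_\beta$, for $\beta\in T'|_Q$, is then a connected subgraph of $\overline T$ disjoint from $S_r$, where $r=jM-L-1\geq1$. By Lemma~\ref{lem:gap} it lies in one $r$-gap $(u,v)$, and all its vertices are within distance
\[(jM+L)-r+1=2L+2\]
of $u$. Every vertex of $Q$ is equal or adjacent in $\overline{T'}$ to an endpoint of a diagonal of $T'|_Q$. So the $d_T$-diameter of $Q$ is at most $2(2L+2)+2L\leq8L$.

If $T$ is locally finite, this bound shows that $Q$ is finite. In the other case $D$ has a fountain, so all its cells are finite.

\smallskip
\emph{Step 3: an intermediate triangulation.} The set $A\cup D$ is non-crossing and admissible, and its cells are finite by Step~2. Let $T_1$ be the triangulation obtained by putting a fan into each of these cells. We claim that
\begin{equation}\label{eq:T1}
d_{T_1}\leq4L\,d_{T'}\leq4L^2d_T.
\end{equation}
Let $\beta\in T'$. It crosses no member of $D$. Each member of $A$ that it crosses contains an inner vertex of $\pi_\beta$, and each vertex lies on at most two members of $A$. Hence $\beta$ crosses at most $2L-2$ members of $A\cup D$, and passes through at most $2L-1$ cells. Each cell has $d_{T_1}$-diameter at most $2$, and consecutive cells have common vertices. This proves \eqref{eq:T1}.

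\smallskip
\emph{Step 4.} We apply Corollary~\ref{cor:cells} twice, with $\rho=32L^3$.

The triangulations $T$ and $T_1$ both contain $A$. The cell $S_M$ has $d_T$-radius at most $M$ at $x$, and each cell \eqref{eq:cell} has $d_T$-radius at most $M+1$ at $u$. By \eqref{eq:T1}, the corresponding $d_{T_1}$-radii are at most $4L^2(3L+1)\leq\rho$. Only $S_M$ can be infinite. In that case $x$ is a fountain of both $T$ and $T_1$, and all their diagonals at $x$ lie in $S_M$.

The triangulations $T_1$ and $T'$ both contain $D$. By Step~2 and \eqref{eq:T1}, the $D$-cells are finite and have diameter at most $\rho$ for both $d_{T_1}$ and $d_{T'}$.

Since $L\geq2$, we obtain
\[\delta(T,T')\leq2\bigl(8\lceil\log_2\rho\rceil+4\bigr)\leq104+48\log_2L\leq152\log_2L.\qedhere\]
\end{proof}

\begin{thm}\label{thm:distance}
For any two triangulations $T,T'$ of a finite polygon or of $P_\infty$, we have
\[\log_3L(T,T')\leq\delta(T,T')\leq3000\log_2L(T,T').\]
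\end{thm}

\begin{proof}
The first inequality is Lemma~\ref{lem:lower}. For the second, we may assume that $2\leq L=L(T,T')<\infty$. A triangulation is locally finite if and only if all balls of its metric are finite. Hence $T$ and $T'$ are both locally finite, or both have a fountain. By Proposition~\ref{prop:main}, it remains to treat the case of distinct fountains, $x$ for $T$ and $x'$ for $T'$. By symmetry we may assume that $x'<x$.

There is a diagonal $\{x',w\}\in T'$ with $w>x$. No diagonal of $T$ passes over its fountain, so every path from $x'$ to $w$ in $\overline T$ contains $x$. Thus $x'\in S_L$, where we use $x$ as the base point of $T$. Apply Proposition~\ref{prop:fan} to the cell $S_L$ of $A_L$, and leave the other cells unchanged. After at most $4\lceil\log_2L\rceil+2$ rotations, we obtain a triangulation $T_2$ with fountain $x$ in which $x'$ is adjacent to $x$.

Let $E$ be the finite set of diagonals of $T_2$ with both endpoints in $[x',x]$. In the infinite $E$-cell, the predecessor of $x$ is $x'$. So the forward $E$-rotation $T_3$ of $T_2$ has the fountain $x'$. We have
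\[k:=\delta(T,T_3)\leq4\lceil\log_2L\rceil+3\leq11\log_2L,\]
and $L(T_3,T')\leq3^kL$ by Lemma~\ref{lem:lower}. Now Proposition~\ref{prop:main} gives
\[\delta(T,T')\leq k+152\,(k\log_23+\log_2L)\leq3000\log_2L.\qedhere\]
\end{proof}

We can now complete the proof of the theorem stated in the introduction.

\begin{thm}\label{thm:classes}
Let $\T,\T'$ be the cluster tilting subcategories of type $A_\infty$ given by triangulations $T,T'$. The following are equivalent.
\begin{enumerate}
\item $(\T,\T[1])$ and $(\T',\T'[1])$ are mutation equivalent.
\item $L(T,T')<\infty$.
\item $\sup_{\beta\in T'}\|X_\beta\|_T<\infty$ and $\sup_{\alpha\in T}\|X_\alpha\|_{T'}<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Proposition~\ref{prop:model}(3) and Theorem~\ref{thm:distance}. Conditions (2) and (3) are equivalent by Proposition~\ref{prop:index}.
\end{proof}

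\begin{cor}
The mutation class of a fan of $P_\infty$ consists exactly of the triangulations whose graph has finite diameter.
\end{cor}

\begin{proof}
The graph of a fan has diameter $2$. A metric with integer values is bi-Lipschitz equivalent to its metric if and only if it is bounded.
\end{proof}

In particular, the fans at different vertices are mutation equivalent, although they are not equivalent in the sense of \cite{BG}. We shall see below that the locally finite triangulations, which form one class in \cite{BG}, form continuum many mutation classes.

\section{The size of the classification}

\subsection{Dynkin type A}

The flip graph of a polygon has linear diameter \cite{STT}. For mutation of torsion pairs the diameter is logarithmic. The upper bound below is also known for simultaneous flips \cite{BCGMW}. The lower bound says that the much larger supply of moves does not improve its order.

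\begin{cor}
The diameter of $\delta$ on the cluster tilting objects of type $A_n$ has order $\log n$.
\end{cor}

\begin{proof}
Put $m=n+3$. Any two triangulations of $P_m$ have distortion at most $m$. A triangulation containing the pairwise disjoint diagonals $\{i,-i\}$, for $1\leq i<\lfloor m/2\rfloor$, has diameter at least $\lfloor m/2\rfloor$. Its distortion with respect to a fan is therefore at least $\lfloor m/2\rfloor/2$. Apply Theorem~\ref{thm:distance}.
\end{proof}

\subsection{Infinite Dynkin type A}

Let $\Omega=\prod_{n\geq1}\{0,1,\ldots,n\}$. For $a,b\in\Omega$, put $\|a-b\|=\sup_n|a_n-b_n|\in[0,\infty]$.

\begin{prop}\label{prop:ladder}
There is a family $(T(a))_{a\in\Omega}$ of locally finite triangulations of $P_\infty$, depending continuously on $a$, such that
\[\|a-b\|\leq\log_2L\bigl(T(a),T(b)\bigr)\leq2\|a-b\|.\]
There is also such a family of triangulations with a common fountain.
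\end{prop}

\begin{proof}
Let $N=2^n$, and consider the polygon with vertices $p_0,\ldots,p_N,q_N,\ldots,q_0$ in cyclic order. For $0\leq k\leq n$, cut it into blocks along the diagonals $\{p_i,q_i\}$ with $2^k\mid i$. Triangulate each block by the fan at its first vertex $p_i$, and call the result $T_{n,k}$.

Let $k<l$. Each block of $T_{n,k}$ lies in a block of $T_{n,l}$, so it has diameter at most $2$ in $T_{n,l}$. Each block of $T_{n,l}$ has diameter at most $2^{l-k}+1$ in $T_{n,k}$. The diagonal $\{p_0,p_{2^l}\}\in T_{n,l}$ crosses $2^{l-k}-1$ pairwise disjoint diagonals of $T_{n,k}$. Hence
\[2^{l-k}\leq L(T_{n,k},T_{n,l})\leq2^{l-k}+1\leq4^{l-k}.\]

Place these polygons, for $n\geq1$, on pairwise disjoint intervals of positive integers. The diagonals closing the intervals leave one infinite cell. Fix a triangulation of this cell, either locally finite or with a fountain, and define $T(a)$ by using $T_{n,a_n}$ in the $n$th polygon. By Lemma~\ref{lem:sep}, $L(T(a),T(b))=\sup_nL(T_{n,a_n},T_{n,b_n})$, which gives the assertion.
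\end{proof}

\begin{cor}
Every countable connected graph admits a bi-Lipschitz embedding, with absolute constants, into a mutation class of type $A_\infty$ equipped with the metric $\delta$.
\end{cor}

\begin{proof}
Let $d$ be the metric of the graph, and let $y_1,y_2,\ldots$ list each vertex infinitely often. Put $a(y)_n=\min\{d(y,y_n),n\}$. Then $\|a(y)-a(y')\|=d(y,y')$. Now use Proposition~\ref{prop:ladder} and Theorem~\ref{thm:distance}.
\end{proof}

The triangulations of $P_\infty$ form a Borel subset of the compact space of all sets of diagonals. Recall that an equivalence relation $E$ is \emph{Borel reducible} to $F$ if there is a Borel map $f$ such that $a\,E\,b$ holds exactly when $f(a)\,F\,f(b)$ does. We use two known results.

Rosendal \cite{Ro} proved that every $K_\sigma$ equivalence relation on a Polish space is Borel reducible to the relation $\|a-b\|<\infty$ on $\Omega$, and that the latter is Borel bireducible with the relation $\mathbb{R}^{\mathbb N}/\ell^\infty$ of bounded difference of real sequences. Kechris and Louveau \cite{KL} proved that eventual equality of sequences in the Cantor space, which is a $K_\sigma$ relation, is not Borel reducible to the orbit relation of any Borel action of a Polish group.

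\begin{thm}
Mutation equivalence of cluster tilting torsion pairs of type $A_\infty$ is Borel bireducible with $\mathbb{R}^{\mathbb N}/\ell^\infty$. The same holds for its restrictions to the locally finite triangulations and to the triangulations with a fountain.

In particular, each of these relations has continuum many classes, and none of them is Borel reducible to isomorphism of countable structures.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:classes}, the Borel map $T\mapsto(\log d_T(u,v))_{u<v}$ reduces mutation equivalence to $\mathbb{R}^{\mathbb N}/\ell^\infty$. By Proposition~\ref{prop:ladder} and Theorem~\ref{thm:classes}, the map $a\mapsto T(a)$ reduces the relation $\|a-b\|<\infty$ to mutation equivalence, in either of the two families. The first assertions follow from Rosendal's theorem.

Isomorphism of countable structures is the orbit relation of a Borel action of the Polish group of permutations of $\mathbb N$. So the last assertion follows from the theorem of Kechris and Louveau.
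\end{proof}

Since mutation preserves the cluster tilting property, the mutation classes of arbitrary torsion pairs of type $A_\infty$ cannot be classified by countable structures either.

\end{document}
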